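\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{U}}
\newcommand{\Proj}{\mathcal{S}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of spectral convergence for periodic approximations]{A short proof of the convergence of Koopman spectra under periodic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a measure-preserving homeomorphism of a compact metric space, Govindarajan, Mohr, Chandrasekaran and Mezi\'c constructed permutation operators whose spectral projectors and spectral densities converge weakly to those of the Koopman operator. A short proof of this result is given, including the existence of the permutations. The error after any number of forward or backward steps is read off from one chain of overlapping sets. Convergence of the operators then follows by averaging an observable over a cell that shrinks to a point. A single further inequality covers both the projectors and the densities. The proof allows all continuous test functions. It does not need the partitions to be nested or the invariant measure to be absolutely continuous.
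\end{abstract}

\maketitle

\section{Introduction}

The spectral measure of the Koopman operator separates the almost periodic part of a measure-preserving motion from the rest, which makes it a natural basis for model reduction \cite{Mezic}. A matrix has only eigenvalues, so it is not obvious that a discretization can recover a spectral measure with a continuous part. Govindarajan, Mohr, Chandrasekaran and Mezi\'c \cite{GMCM} showed that it can. They cut the state space into small cells of equal measure and replace the map by a permutation of the cells, a \emph{periodic approximation} in the tradition of Halmos \cite{Halmos44} and Lax \cite{Lax}. Their main result, \cite[Theorem 6.1]{GMCM}, is that the spectral decomposition of an observable under the permutation converges when tested against a smooth function. It rests on an existence theorem and an operator convergence theorem, and it is followed by statements on smoothed projectors and densities.

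The passage from operators to spectra has since been shortened. Following work on measure-preserving extended dynamic mode decomposition \cite{Colbrook}, Boull\'e and Colbrook \cite[Theorem 4.5]{BC} proved that weak convergence of unitary discretizations implies convergence of the continuous functional calculus, and noted that this applies to periodic approximations. They upgrade weak to strong convergence for the operators and for their adjoints, multiply to obtain all powers, and finish with trigonometric polynomials. Slipantschuk, Herwig, Junge and Koltai \cite[Corollary 2.7]{SHJK} obtain convergence of scalar spectral measures from weak convergence of point maps, using a lemma of Halmos and L\'evy's continuity theorem. Both results take convergence of the operators or maps as a hypothesis. To recover the theorem of \cite{GMCM} from them, one must still construct the permutations and verify that hypothesis.

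\subsection{Contributions}
We prove all five statements of \cite{GMCM} mentioned above, starting from the definitions. Three observations shorten the argument.
\begin{enumerate}[(i)]
\item The exact and discrete images of a cell after $l$ steps are the two ends of a chain of $|l|+1$ small overlapping sets. This replaces the forward and backward inductions of \cite[Lemma 4.3]{GMCM}.
\item The approximation property for compact sets need only be applied to \emph{one-point} sets. The discrete evolution of an observable at a point is its mean over one cell, and that cell shrinks to the true orbit point. This handles every power of the operator directly. It removes the lemma on symmetric differences and the two-level approximation of \cite[Section 5]{GMCM}. It also makes the weak-to-strong, adjoint and product steps of \cite{BC} unnecessary.
\item Translating a test function does not change the moduli of its Fourier coefficients. Uniform convergence of the densities is therefore contained in the estimate for the projectors, and the equicontinuity and Parseval arguments of \cite[Theorem 6.6]{GMCM} can be dropped.
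\end{enumerate}
The other ingredients are not new. The use of the marriage theorem is due to Lax \cite{Lax}, and the reduction to trigonometric polynomials is the last step of \cite{BC}. Testing composition operators on continuous functions is a standard device (see e.g.\ \cite{Novak}). The chain in (i) is a version for sets of the usual telescoping of local errors in numerical integration \cite{HNW}.

Apart from the spectral theorem and dominated convergence, we quote only Hall's theorem and two textbook density statements. No result of \cite{GMCM} or \cite{BC} is used.

\subsection{Paper outline}
Sections \ref{sec:problem} and \ref{sec:disc} fix the notation. Section \ref{sec:periodic} constructs the periodic approximations, Section \ref{sec:operator} proves operator convergence, and Section \ref{sec:spectral} contains the spectral results. We conclude in Section \ref{sec:conclusions}. Statement numbers in \cite{GMCM} refer to its arXiv version of March 2018.

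\section{Problem formulation}\label{sec:problem}

Throughout, $(X,d)$ is a compact metric space, $\mu$ is a finite nonzero Borel measure on $X$, and $T:X\to X$ is a continuous bijection preserving $\mu$. By compactness, $T^j$ is uniformly continuous for every $j\in\mathbb{Z}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(X,\mu)$, the latter being linear in its second argument.

The \emph{Koopman operator} $\K g:=g\circ T$ is unitary on $L^2$. Let $\Proj$ be its projection-valued measure on the circle $\mathbb{S}:=\mathbb{R}/2\pi\mathbb{Z}$. For a bounded Borel function $\varphi$ on $\mathbb{S}$, put
\[
\Proj_\varphi:=\int_{\mathbb{S}}\varphi(\theta)\,\dd\Proj(\theta).
\]
By the spectral theorem, $\Proj_\varphi$ is linear in $\varphi$, and
\begin{equation}\label{eq:calculus}
\|\Proj_\varphi g\|\le \sup|\varphi|\,\|g\|,\qquad \Proj_\varphi=\K^l\ \text{ for }\varphi(\theta)=e^{il\theta},\ l\in\mathbb{Z}.
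\end{equation}
Two objects are to be approximated. The first is the \emph{spectral projection} $\Proj_{\chi_D}g$ of an observable $g$ onto an interval $D$. The second is its \emph{spectral density} $\rho(\cdot\,;g)$, which is the measure, or distribution, given by
\begin{equation}\label{eq:rho}
\int_{\mathbb{S}}\varphi(\theta)\,\rho(\dd\theta;g)=\langle g,\Proj_\varphi g\rangle .
\end{equation}

We use the following two facts \cite[Theorems 2.18, 3.14 and 4.25]{Rudin}: continuous functions are dense in $L^2$, and every continuous function on $\mathbb{S}$ is a uniform limit of trigonometric polynomials.

\section{The discretization of the Koopman operator}\label{sec:disc}

For each $n$, let $\Part_n$ be a family of $q(n)$ Borel sets, called \emph{cells}, which cover $X$ and satisfy
\begin{equation}\label{eq:cells}
\mu(p)=\frac{\mu(X)}{q(n)}\quad\text{for all }p\in\Part_n,\qquad \lim_{n\to\infty}\max_{p\in\Part_n}\diam p=0 .
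\end{equation}
Since the measures of the cells add up to $\mu(X)$, distinct cells of $\Part_n$ overlap in null sets. The setting of \cite{GMCM} is the special case in which $X\subset\mathbb{R}^m$, the measure is absolutely continuous with full support, the cells are compact and connected, and the partitions are nested.

Let $L^2_n$ be the span of the indicators of the cells. The orthogonal projection $g_n$ of $g\in L^2$ onto $L^2_n$ is obtained by averaging $g$ over each cell. Given a bijection $T_n:\Part_n\to\Part_n$, define the \emph{discrete Koopman operator} on $L^2_n$ by $\K_n\chi_p:=\chi_{T_n^{-1}(p)}$. Thus $\K_n h$ takes on $p$ the value that $h$ takes on $T_n(p)$. Consequently, for every $l\in\mathbb{Z}$,
\begin{equation}\label{eq:mean}
(\K_n^l g_n)(x)=\frac{1}{\mu(T_n^l(p))}\int_{T_n^l(p)}g\,\dd\mu\qquad\text{if $p$ is the only cell of $\Part_n$ containing $x$.}
\end{equation}

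The operator $\K_n$ permutes an orthogonal basis of vectors of equal norm, so it is unitary. Choose an orthonormal eigenbasis with $\K_nv_{n,k}=e^{i\theta_{n,k}}v_{n,k}$, and set
\[
\Proj_{n,\varphi}h:=\sum_{k=1}^{q(n)}\varphi(\theta_{n,k})\langle v_{n,k},h\rangle v_{n,k},\qquad
\rho_n(\cdot\,;g_n):=\sum_{k=1}^{q(n)}|\langle v_{n,k},g_n\rangle|^2\,\delta_{\theta_{n,k}} .
\]
Then \eqref{eq:calculus} and \eqref{eq:rho} hold on $L^2_n$ with $\K_n$, $\Proj_{n,\varphi}$ and $\rho_n$ in place of $\K$, $\Proj_\varphi$ and $\rho$.

\section{Periodic approximations}\label{sec:periodic}

For nonempty $A,B\subset X$, the Hausdorff distance is
\[
d_H(A,B):=\max\Big\{\sup_{a\in A}\inf_{b\in B}d(a,b),\ \sup_{b\in B}\inf_{a\in A}d(a,b)\Big\}.
\]
Let $A_n$ be the union of the cells $p\in\Part_n$ that meet $A$, and let $T_n^l(A_n)$ be the union of the corresponding cells $T_n^l(p)$.

\begin{theorem}[Existence of a periodic approximation; {\cite[Theorem 4.1]{GMCM}}]\label{thm:existence}
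There are bijections $T_n:\Part_n\to\Part_n$ such that, for every $k\in\mathbb{N}$ and every nonempty compact set $A\subset X$,
\begin{equation}\label{eq:setconv}
\lim_{n\to\infty}\sum_{l=-k}^{k}d_H\big(T^l(A),T_n^l(A_n)\big)=0 .
\end{equation}
\end{theorem}

The proof comes after two lemmas. The first is Lax's argument \cite{Lax} (see also \cite[Section 5.2]{Guiheneuf}). It uses Hall's theorem \cite{Hall}: if finitely many finite sets $N(p)$ satisfy $|\bigcup_{p\in B}N(p)|\ge|B|$ for every set $B$ of indices, then one can choose distinct elements, one from each $N(p)$.

\begin{lemma}\label{lem:match}
For each $n$ there is a bijection $T_n:\Part_n\to\Part_n$ with
\begin{equation}\label{eq:match}
T(p)\cap T_n(p)\neq\emptyset\qquad\text{for all }p\in\Part_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $N(p)$ be the set of cells that meet $T(p)$. The image under $T$ of a union of $b$ cells has measure $b\,\mu(X)/q(n)$. It is covered by the cells that meet it, so there are at least $b$ of them. Hall's theorem gives an injective, hence bijective, choice $T_n(p)\in N(p)$.
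\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that $T_n$ satisfies \eqref{eq:match}. For all $l\in\mathbb{Z}$, $p\in\Part_n$, $x\in p$ and $y\in T_n^l(p)$,
\[
d(T^l(x),y)\le\varepsilon_n(l):=\sum_{j}\max_{p'\in\Part_n}\diam T^j(p'),
\]
where $j$ runs over the integers between $0$ and $l$ inclusive.
\end{lemma}

\begin{proof}
Put $C_j:=T^{l-j}(T_n^j(p))$, so that $T^l(x)\in C_0$ and $y\in C_l$. By \eqref{eq:match}, the sets $T(T_n^j(p))$ and $T_n^{j+1}(p)$ meet. Applying $T^{l-j-1}$ shows that $C_j$ meets $C_{j+1}$. Hence $d(T^l(x),y)\le\sum_j\diam C_j\le\varepsilon_n(l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take $T_n$ from Lemma \ref{lem:match}. As $(x,p)$ ranges over the pairs with $p\in\Part_n$ and $x\in A\cap p$, the points $T^l(x)$ fill $T^l(A)$ and the cells $T_n^l(p)$ fill $T_n^l(A_n)$. Lemma \ref{lem:chain} therefore gives $d_H(T^l(A),T_n^l(A_n))\le\varepsilon_n(l)$. For fixed $l$, this tends to zero by \eqref{eq:cells} and the uniform continuity of each $T^j$.
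\end{proof}

From now on, $\{T_n\}$ is \emph{any} sequence of bijections satisfying \eqref{eq:setconv}. It need not satisfy \eqref{eq:match}.

\section{Operator convergence}\label{sec:operator}

\begin{theorem}[Operator convergence; {\cite[Theorem 5.2]{GMCM}}]\label{thm:operator}
For every $g\in L^2$ and $k\in\mathbb{N}$,
\[
\lim_{n\to\infty}\sum_{l=-k}^{k}\|\K^lg-\K_n^lg_n\|^2=0 .
\]
\end{theorem}

\begin{proof}
Fix $l$. The linear maps $g\mapsto\K^lg-\K_n^lg_n$ have norm at most $2$, so by density we may assume that $g$ is continuous. Almost every $x$ lies, for every $n$, in exactly one cell $p_n\in\Part_n$. For such an $x$, condition \eqref{eq:setconv} with $A=\{x\}$ says that
\[
\sup_{y\in T_n^l(p_n)}d(T^l(x),y)\to0 .
\]
By \eqref{eq:mean}, $(\K_n^lg_n)(x)$ is the mean of $g$ over $T_n^l(p_n)$. It therefore tends to $g(T^l(x))$ and is bounded in modulus by $\max|g|$. Dominated convergence gives $\|\K^lg-\K_n^lg_n\|\to0$.
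\end{proof}

\section{Spectral convergence}\label{sec:spectral}

\subsection{Approximation of the spectral projectors}
Write $\varphi^\tau(\theta):=\varphi(\theta-\tau)$ for the translates of a function on $\mathbb{S}$. The case of smooth $\varphi$ and $\tau=0$ in the next statement is \cite[Theorem 6.1]{GMCM}.

\begin{theorem}[Spectral convergence]\label{thm:spectral}
For every continuous $\varphi:\mathbb{S}\to\mathbb{C}$ and every $g\in L^2$,
\[
\lim_{n\to\infty}\ \sup_{\tau\in\mathbb{S}}\ \|\Proj_{\varphi^\tau}g-\Proj_{n,\varphi^\tau}g_n\|=0 .
\]
\end{theorem}

\begin{proof}
Given $\eta>0$, choose $\psi(\theta)=\sum_{|l|\le k}b_le^{il\theta}$ with $\sup|\varphi-\psi|\le\eta$. Then $\sup|\varphi^\tau-\psi^\tau|\le\eta$, and $\psi^\tau$ has coefficients $b_le^{-il\tau}$. By \eqref{eq:calculus} and its discrete counterpart,
\[
\|\Proj_{\varphi^\tau}g-\Proj_{n,\varphi^\tau}g_n\|\le2\eta\|g\|+\sum_{|l|\le k}|b_l|\,\|\K^lg-\K_n^lg_n\| .
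\]
The right side does not depend on $\tau$, and it tends to $2\eta\|g\|$ by Theorem \ref{thm:operator}. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

The smoothing kernel of \cite{GMCM} is $\varphi_\alpha(\theta,\xi):=\kappa_\alpha(\xi-\theta)$ with $0<\alpha<2\pi$, where
\[
\kappa_\alpha(\theta):=\begin{cases}\dfrac{K}{\alpha}\exp\Big(\dfrac{-1}{1-|\theta|^2/\alpha^2}\Big)&|\theta|<\alpha,\\[1ex]0&\text{otherwise.}\end{cases}
\]
Here $|\theta|$ is the distance to $0$ along the circle, and $K$ is a normalizing constant. All we need is that $\kappa_\alpha$ is continuous. For an interval $D$, the smoothed indicator $\chi_{D_\alpha}(\theta):=\int_D\varphi_\alpha(\theta,\xi)\,\dd\xi$ is then continuous too, and Theorem \ref{thm:spectral} applies to it.

\begin{corollary}[Convergence of spectral projectors; {\cite[Corollary 6.4]{GMCM}}]
For every interval $D$, every $0<\alpha<2\pi$ and every $g\in L^2$,
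\[
\lim_{n\to\infty}\|\Proj_{\chi_{D_\alpha}}g-\Proj_{n,\chi_{D_\alpha}}g_n\|=0 .
\]
\end{corollary}

\begin{remark}\label{rem:bound}
The same lemmas give an explicit error bound. Let $T_n$ satisfy \eqref{eq:match}, let $g$ be continuous, and put $\omega(r):=\sup\{|g(x)-g(y)|:d(x,y)\le r\}$. If $\varphi(\theta)=\sum_lb_le^{il\theta}$ with $\sum_l|b_l|<\infty$, then \eqref{eq:mean} and Lemma \ref{lem:chain} give
\[
|\Proj_\varphi g-\Proj_{n,\varphi}g_n|\le\sum_{l\in\mathbb{Z}}|b_l|\,\omega(\varepsilon_n(l))\qquad\text{almost everywhere.}
\]
Since $\omega$ is bounded and $\omega(r)\to0$ as $r\to0$, the right side tends to zero. In this case the convergence also holds in $L^\infty$.
\end{remark}

\subsection{Approximation of the spectral density function}
The smoothed densities are
\[
\rho_\alpha(\tau;g):=\int_{\mathbb{S}}\varphi_\alpha(\tau,\xi)\,\rho(\dd\xi;g),\qquad
\rho_{\alpha,n}(\tau;g_n):=\int_{\mathbb{S}}\varphi_\alpha(\tau,\xi)\,\rho_n(\dd\xi;g_n).
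\]

\begin{theorem}[Convergence of spectral densities; {\cite[Theorem 6.6]{GMCM}}]
For every $g\in L^2$ and $0<\alpha<2\pi$, we have $\rho_{\alpha,n}(\tau;g_n)\to\rho_\alpha(\tau;g)$ uniformly in $\tau$.
\end{theorem}

\begin{proof}
Note that $\varphi_\alpha(\tau,\cdot)=\kappa_\alpha^\tau$ and that $g-g_n$ is orthogonal to $L^2_n$. Hence \eqref{eq:rho} and its discrete counterpart give
\[
\rho_\alpha(\tau;g)-\rho_{\alpha,n}(\tau;g_n)=\big\langle g,\ \Proj_{\kappa_\alpha^\tau}g-\Proj_{n,\kappa_\alpha^\tau}g_n\big\rangle .
\]
Apply the Cauchy--Schwarz inequality and Theorem \ref{thm:spectral}.
\end{proof}

\section{Conclusions \& future work}\label{sec:conclusions}

The convergence theory of \cite{GMCM} reduces to Lax's matching, a chain of overlapping sets, and the fact that the mean of a continuous function over a shrinking cell tends to its value at the limit point. Equality of the cell measures is used to verify Hall's condition and to make $\K_n$ unitary. Continuity of $T$ is used only to show that $\varepsilon_n(l)\to0$. The algorithms and experiments in the second part of \cite{GMCM} have not been revisited.

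The proofs apply to a singular invariant measure whenever cells satisfying \eqref{eq:cells} are available. Constructing such cells efficiently on an attractor is a separate problem. It would also be useful to know for which maps the bound in Remark \ref{rem:bound} has the correct order.

\begin{thebibliography}{99}

\bibitem{BC} N. Boull\'e and M. J. Colbrook, \emph{Multiplicative dynamic mode decomposition}, arXiv:2405.05334.

\bibitem{Colbrook} M. J. Colbrook, \emph{The mpEDMD algorithm for data-driven computations of measure-preserving dynamical systems}, SIAM J. Numer. Anal. \textbf{61} (2023), no.~3; arXiv:2209.02244.

\bibitem{GMCM} N. Govindarajan, R. Mohr, S. Chandrasekaran, and I. Mezi\'c, \emph{On the approximation of Koopman spectra for measure preserving transformations}, SIAM J. Appl. Dyn. Syst. \textbf{18} (2019), 1454--1497; arXiv:1803.03920.

\bibitem{Guiheneuf} P.-A. Guih\'eneuf, \emph{Spatial discretizations of generic dynamical systems}, arXiv:1603.06480.

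\bibitem{HNW} E. Hairer, S. P. N{\o}rsett, and G. Wanner, \emph{Solving ordinary differential equations I: Nonstiff problems}, 2nd ed., Springer, 1993.

\bibitem{Hall} P. Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{Halmos44} P. R. Halmos, \emph{Approximation theories for measure preserving transformations}, Trans. Amer. Math. Soc. \textbf{55} (1944), 1--18.

\bibitem{Lax} P. D. Lax, \emph{Approximation of measure preserving transformations}, Comm. Pure Appl. Math. \textbf{24} (1971), 133--135.

\bibitem{Mezic} I. Mezi\'c, \emph{Spectral properties of dynamical systems, model reduction and decompositions}, Nonlinear Dynam. \textbf{41} (2005), 309--325.

\bibitem{Novak} C. F. Novak, \emph{Continuous interval exchange actions}, arXiv:1007.1221.

\bibitem{Rudin} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

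\bibitem{SHJK} J. Slipantschuk, A. Herwig, O. Junge, and P. Koltai, \emph{From correlations to spectral measures: sharp Wasserstein bounds on the circle}, arXiv:2612.02649.

\end{thebibliography}

\end{document}
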